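\documentclass[10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\K{{\mathbb K}}
\def\GL{\operatorname{GL}}\def\Ind{\operatorname{Ind}}\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}\def\Eis{\operatorname{Eis}}\def\As{\operatorname{As}}
\def\BC{\operatorname{BC}}\def\AI{\operatorname{AI}}
\def\w{{\sf w}}\def\e{{\bf e}}\def\q{\mathfrak q}\def\p{\mathfrak p}
\def\ab{|\cdot|}\def\<{\langle}\def\>{\rangle}
\newcommand{\s}[1]{{}^\sigma\!#1}

\title[Ratios of Rankin--Selberg $L$-functions in irregular weight]{Algebraicity of ratios of Rankin--Selberg $L$-functions in irregular weight and applications to Deligne's conjecture}
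\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove cases of Chen's cross-ratio formula for critical values of Rankin--Selberg $L$-functions for $\GL_n\times\GL_{n'}$ in which the representations of $\GL_{n'}$ are not cohomological. The base field is a CM-field, the ranks are arbitrary, and the representations of $\GL_n$ need not be self-dual in any sense. We deduce non-cohomological cases of the formula over $\Q$, and cases of Deligne's conjecture for twists by odd two-dimensional Artin representations, including icosahedral ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne's conjecture \cite{De79} expresses a critical value of a motivic $L$-function as a determinant of periods, up to a factor in the coefficient field. One of its consequences, worked out by Blasius \cite{Bla}, is a rule for the behaviour of critical values under Artin twists. We begin with two cases of this rule. Their difficulty is that a two-dimensional Artin representation never corresponds to a cohomological automorphic representation.

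Let $E$ be a CM-field with maximal totally real subfield $F$. We call an isobaric automorphic representation $\Sigma$ of $\GL_n(\A_E)$ \emph{algebraic} if at each embedding $\iota:E\to\C$ its Langlands parameter is
\[
\bigoplus_{i=1}^n z^{p_{\iota,i}}\bar z^{\,q_{\iota,i}},\qquad p_{\iota,i},\,q_{\iota,i}\in\Z .
\]
This differs from the normalization of \cite{Cl} and \cite{Chen} by the twist $\ab^{(n-1)/2}$, and it makes all critical points integers. If $\Sigma$ is cuspidal, then $\w(\Sigma)=p_{\iota,i}+q_{\iota,i}$ is independent of $\iota$ and $i$ \cite[Lemme 4.9]{Cl}. We then put
\[
g(\Sigma)=\min_{\iota,\ i\neq j}|p_{\iota,i}-p_{\iota,j}|\qquad(g(\Sigma)=\infty\text{ if }n=1),
\]
so that $\Sigma$ is regular when $g(\Sigma)>0$. We say that an integer $m$ is \emph{admissible} for $\Sigma$ if
\[
0<|2m-1+\w(\Sigma)|<g(\Sigma).
\]
In other words, $m$ is not the centre of the functional equation, and its distance from the centre is less than $g(\Sigma)/2$. For isobaric $\Sigma$ we require this of every cuspidal summand.

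\begin{thma}[Theorem \ref{T:Artin}]
Let $\rho$ and $\rho'$ be irreducible, totally odd, two-dimensional Artin representations of ${\rm Gal}(\overline\Q/F)$ with $\det\rho=\det\rho'$. Let $\Sigma$ be a regular algebraic cuspidal automorphic representation of $\GL_n(\A_E)$, and let $m$ be an admissible critical point for $L(s,\Sigma)$. Then
\[
\sigma\left(\frac{L(m,\Sigma\otimes\rho|_E)}{L(m,\Sigma\otimes\rho'|_E)}\right)=\frac{L(m,\s\Sigma\otimes\s\rho|_E)}{L(m,\s\Sigma\otimes\s\rho'|_E)},\qquad\sigma\in{\rm Aut}(\C).
\]
\end{thma}

For $n=1$ this is a theorem of Shimura \cite{Shi}. Combined with Chen's work \cite{Chen} on symmetric powers, Theorem A has the following consequence. We write $c^\pm(\Sym^nf)$ for Deligne's periods of the $n$-th symmetric power of the motive of a newform $f$, and $G(\cdot)$ for the Gauss sum, both normalized as in \cite{Chen}.

\begin{thmb}[\S\,\ref{SS:Sym}]
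Let $f$ be a normalized elliptic newform of weight $\kappa\geq5$, and let $n$ be odd. Let $\rho$ be an irreducible odd two-dimensional Artin representation over $\Q$, and let $\K$ be an imaginary quadratic field such that $\omega_{\K/\Q}\det\rho$ is the square of a character. Then Deligne's conjecture holds for $\Sym^nf\otimes\rho$ over $\K$ at every non-central critical point $m$. That is, the number
\[
\frac{L^{(\infty)}(m,\Sym^nf\otimes\rho)\cdot L^{(\infty)}(m,\Sym^nf\otimes\rho\otimes\omega_{\K/\Q})}{(2\pi\sqrt{-1})^{2(n+1)m}\cdot G(\det\rho)^{n+1}\cdot\big(c^+(\Sym^nf)\,c^-(\Sym^nf)\big)^2}
\]
is carried by each $\sigma\in{\rm Aut}(\C)$ to the corresponding number for $\s f$ and $\s\rho$.
\end{thmb}

Such a field $\K$ exists whenever the order of $\det\rho$ is not divisible by $4$. Both theorems come from a cross-ratio formula in irregular weight, which is our main result.

\subsection{Cross-ratio of critical Rankin--Selberg $L$-values}

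Chen proposed the following conjecture over $\Q$ in \cite[Conjecture 1.1]{Chen}. Its statement makes equal sense over $E$.

\begin{conj}[Chen]\label{C:main}
Let $\Sigma,\Sigma'$ and $\Pi,\Pi'$ be algebraic automorphic representations of $\GL_n$ and $\GL_{n'}$ with $\Sigma_\infty=\Sigma'_\infty$ and $\Pi_\infty=\Pi'_\infty$. If $m$ is critical for $L(s,\Sigma\times\Pi)$ and the denominator on the left below is non-zero, then
\begin{equation}\label{E:cross}
\sigma\left(\frac{L(m,\Sigma\times\Pi)\,L(m,\Sigma'\times\Pi')}{L(m,\Sigma\times\Pi')\,L(m,\Sigma'\times\Pi)}\right)=\frac{L(m,\s\Sigma\times\s\Pi)\,L(m,\s\Sigma'\times\s\Pi')}{L(m,\s\Sigma\times\s\Pi')\,L(m,\s\Sigma'\times\s\Pi)},\qquad\sigma\in{\rm Aut}(\C).
\end{equation}
\end{conj}

In arbitrary rank, the closest earlier results are these:
\begin{itemize}
\item Chen \cite[Theorem 1.2]{Chen} proves the conjecture over $\Q$ when $nn'$ is even and $\Sigma_\infty$, $\Pi_\infty$ are essentially tempered, cohomological and sufficiently regular.
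\item A version of that theorem over CM-fields is used by Grobner, Harris, Lin and Raghuram; see \cite[\S\,5]{Chen} and also \cite{GHL}.
\item Balanced pairs with $n'=n-1$ or $n'=n$ are treated by the period relations of \cite{Ra}, \cite{LLS} and \cite{JLLS}.
\end{itemize}
All of these use Betti cohomology, which sees only regular infinitesimal characters. Irregular cuspidal representations have been treated in small rank, for instance in \cite{Shi}.

We remove the cohomological hypothesis on $\Pi$ and $\Pi'$. A unitary cuspidal representation $\Pi$ of $\GL_{n'}(\A_E)$ is \emph{conjugate-orthogonal} if $\Pi^c\cong\Pi^\vee$ and the Asai $L$-function $L(s,\Pi,\As)$ has a pole at $s=1$. For a Hecke character, this means that it is trivial on $\A_F^\times$. If $\Pi$ is an isobaric sum of algebraic conjugate-orthogonal representations, then its parameter at $\iota$ is
\[
\bigoplus_{j=1}^{n'}z^{-b_{\iota,j}}\bar z^{\,b_{\iota,j}},\qquad b_{\iota,1}\geq\dots\geq b_{\iota,n'}.
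\]
We call the integers $b_{\iota,j}$ the \emph{weights} of $\Pi$. We say that $\Pi$ is \emph{sparse} if
\begin{equation}\label{E:sparse}
\max\{b_{\iota,j}-b_{\iota,j+1},\ b_{\iota,j+1}-b_{\iota,j+2}\}\geq2\qquad\text{for all $\iota$ and all }1\leq j\leq n'-2.
\end{equation}
This allows every weight to occur twice, and it is no condition when $n'\leq2$.

\begin{thm}\label{T:main}
Let $\Sigma,\Sigma'$ and $\Pi,\Pi'$ be algebraic automorphic representations of $\GL_n(\A_E)$ and $\GL_{n'}(\A_E)$ with $\Pi_\infty=\Pi'_\infty$. Let $m$ be critical for $L(s,\Sigma\times\Pi)$ and $L(s,\Sigma'\times\Pi)$. Assume that:
\begin{itemize}
\item[(1)] Every cuspidal summand of $\Pi$ and of $\Pi'$ is conjugate-orthogonal and sparse.
\item[(2)] $m$ is admissible for $\Sigma$ and $\Sigma'$.
\item[(3)] $\Sigma_\infty=\Sigma'_\infty$ or, more generally, for each $\iota$ and each weight $b$ of $\Pi$ at $\iota$, the representations $\Sigma$ and $\Sigma'$ have the same number of exponents $p_{\iota,i}>b-m$.
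\end{itemize}
Then all four representations have automorphic $\sigma$-conjugates, the $L$-values in \eqref{E:cross} are finite and non-zero, and \eqref{E:cross} holds.
\end{thm}

There is no condition on the parity of $nn'$. Conditions (1) and (2) concern the cuspidal summands one at a time, so $\Sigma_\infty$ need not be regular or essentially tempered. Condition (3) asks less than the conjecture does; for example, it allows $\Sigma'=\Sigma\otimes\ab$.

Twisting $\Pi,\Pi'$ by an algebraic Hecke character and $\Sigma,\Sigma'$ by its inverse does not change \eqref{E:cross}. It is therefore enough that the hypotheses hold after such a twist. In this sense, (1) covers the base change of a Hilbert cusp form of weight one or of paritious partial weight one. It also covers the base change of the tensor product of two newforms of the same weight $\kappa\geq3$, when this is cuspidal. Over $\Q$ we obtain the following. Here $\BC$ and $\AI$ denote base change and automorphic induction for an imaginary quadratic field.

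\begin{cor}\label{C:Q}
Conjecture \ref{C:main} over $\Q$ holds at $m$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Pi=\AI(\Pi_0)$, $\Pi'=\AI(\Pi_0')$, and Theorem \ref{T:main} applies to $(\BC(\Sigma),\BC(\Sigma'),\Pi_0,\Pi_0')$ after a twist.
\item[(ii)] $\Sigma=\AI(\Sigma_0)$, $\Sigma'=\AI(\Sigma_0')$, and Theorem \ref{T:main} applies to $(\Sigma_0,\Sigma_0',\BC(\Pi),\BC(\Pi'))$ after a twist.
\end{itemize}
\end{cor}

We do not prove the whole conjecture, and Theorem \ref{T:main} complements Chen's theorem without containing it. It leaves out central values, critical points beyond the admissible range, and pairs with irregular cuspidal summands on both sides. Over $\Q$ it requires one of the two sides to be induced.

\subsection{Outline of the proof}

As in \cite{Chen}, we show that the transcendental part of $L(m,\Sigma\times\Pi)$ is the product of a quantity attached to $\Sigma$ and a quantity attached to $\Pi$. Adding the same Hecke characters to $\Sigma$ and $\Sigma'$, or to $\Pi$ and $\Pi'$, does not change the cross ratio. The use of such auxiliary characters goes back to \cite{Ma}, \cite{GH} and \cite{Lin}. We add them on both sides, so that $\Sigma$ has rank $N$, $\Pi$ has rank $2N-1$, and the exponents interlace as in \eqref{E:balanced}. In that pattern the weights of $\Pi$ come in pairs, and the two members of a pair may coincide.

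Then $\Pi$ descends to a generic cuspidal representation of ${\rm U}(N,N-1)$ whose archimedean component is a non-degenerate limit of discrete series. It therefore occurs in coherent cohomology. The representation $\Sigma$ gives an Eisenstein series on ${\rm U}(N,N)$. We interpret the Rankin--Selberg integral of \cite{BS} as a cup product of the two classes, in the spirit of \cite{H04} and \cite{LPSZ} for ${\rm GSp}_4$. We never compute the rational structures. It suffices that the conjugate of an Eisenstein class is an Eisenstein class (Theorem \ref{T:Eis}), because the unknown constants cancel in the cross ratio.

It remains to show that the archimedean cup product is non-zero (Theorem \ref{T:nonvanishing}). For one choice of weights this follows from positivity of matrix coefficients, as in \cite{HL} and \cite{Sun17}. We reach the other weights by translating invariant forms, an idea of Harris, Kobayashi and Speh \cite{HKS}. Translation to the walls of the Weyl chamber then shows that the zeta integral is non-zero on the cohomological submodule.

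We rely on Mok's classification \cite{Mok}, and so on the form of the stabilized twisted trace formula used there. We also rely on Su's theorem \cite{Su}. In one boundary case we use the Galois representations of \cite{BoP}.

Cuspidal classes are treated in \S\,\ref{S:coherent} and Eisenstein classes in \S\,\ref{S:Eis}. Theorem \ref{T:main} is proved in \S\,\ref{S:proof}, and its applications in \S\,\ref{S:app}. Appendix \ref{S:appendix} contains the archimedean argument.

\subsection{Notations}

We write $L$ for completed $L$-functions, $L^{(\infty)}$ for their finite parts, and $L^S$ for partial $L$-functions. The letter $S$ denotes a finite set of places of $F$ containing the archimedean places and all places of ramification.

The following facts about unitary cuspidal $\tau$ and $\tau'$ are used freely (see \cite{JS}, \cite{Sha}). In ${\rm Re}(s)\geq1$, the local factors of $L(s,\tau\times\tau')$ are holomorphic and the global function is non-zero. The global function has a pole at $s=1$ only if $\tau'\cong\tau^\vee$. The local components of $\tau$ are induced from essentially square-integrable representations with exponents in $(-\frac12,\frac12)$. Finally, the cuspidal summands of an isobaric representation are determined by almost all of its local components.

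For algebraic $\Sigma$, we denote by $\s\Sigma$ the isobaric representation, if there is one, whose Weil--Deligne representations at all finite places are the $\sigma$-conjugates of those of $\Sigma$. If $\Sigma$ is regular and cuspidal, then $\s\Sigma$ exists and is cuspidal, and its exponents at $\sigma\iota$ are those of $\Sigma$ at $\iota$ (\cite[Th\'eor\`eme 3.13]{Cl}, \cite{He}). For non-zero quantities $a,a'$ attached to our data, $a\sim a'$ means that each $\sigma\in{\rm Aut}(\C)$ carries $a/a'$ to the same ratio for the conjugate data.

\section{Coherent cohomology of unitary groups}\label{S:coherent}

\subsection{Limits of discrete series}\label{SS:lds}

Equip $E^{2N}$ with the Hermitian form ${\rm diag}(1,-1,\dots,1,-1)$ in the basis $v_1,\dots,v_{2N}$. Let $G$ be its unitary group over $F$, and let $H$ be the stabilizer of $v_{2N}$. Both groups are quasi-split. Let $K\subset G(F_\infty)$ be the stabilizer of the span of the $v_j$ with $j$ odd.

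A CM-type $\Phi$ of $E$ identifies $G(F_\infty)$ with ${\rm U}(N,N)^\Phi$ and $H(F_\infty)$ with ${\rm U}(N,N-1)^\Phi$. Let $h_\Phi(z)$ act by $z/\bar z$ on $v_j$ for $j$ odd, and trivially for $j$ even. This defines compatible Shimura data for $H$ and $G$. The Hodge parabolic subalgebra is $\q=\mathfrak k\oplus\p^-$, where in each factor $\p^-$ is spanned by the matrix units $e_{ij}$ with $i$ even and $j$ odd. A subscript $H$ denotes the analogous objects for $H$. We put
\[
r=[F:\Q]\,N(N-1)/2,\qquad\text{so that}\quad\dim\p_H^-=2r.
\]

We use the upper triangular system of positive roots. All of its simple roots are non-compact. Let $\rho_n$ and $\rho_c$ be the half-sums of the non-compact and compact positive roots. Let $\gamma$ be the sum of the $r$ positive roots in $\p^-$. None of these $r$ roots involves $v_{2N}$, so they are all roots of $H$.

Let $b=(b_{\iota,j})$, for $\iota\in\Phi$ and $1\leq j\leq2N-1$, be integers with $b_{\iota,j}\geq b_{\iota,j+1}$ and $b_{\iota,j}>b_{\iota,j+2}$. Let $A_H(b)$ be the discrete series or limit of discrete series of $H(F_\infty)$ with Harish-Chandra parameter $b$ for this positive system. It is non-degenerate, and its minimal $K_H$-type has highest weight $b+\rho_{n,H}-\rho_{c,H}$. Its contragredient $\pi_b$ is the unique generic member of the $L$-packet with parameter $\bigoplus_jz^{-b_{\iota,j}}\bar z^{\,b_{\iota,j}}$.

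Let $V_b$ be the dual of the $K_H$-type of highest weight $b+\rho_{n,H}-\rho_{c,H}-\gamma$, with trivial action of $\p_H^-$. Put $V_b'=V_b^\vee\otimes\bigwedge^{2r}\p_H^-$. The complex $\Hom_{K_H}(\bigwedge^\bullet\p_H^-,A_H(b)\otimes V_b)$ has zero differential and is one-dimensional in degree $r$ (\cite[\S\,4]{H90}, \cite[\S\,3]{BHR}). The cup product therefore puts the two lines
\begin{equation}\label{E:lines}
H^r(\q_H,K_H;A_H(b)\otimes V_b),\qquad H^r(\q_H,K_H;\pi_b\otimes V_b')
\end{equation}
in perfect duality. We realize $\pi_b$ in its Whittaker model and fix a generator $[\pi_b]$ of the second line.

\subsection{Rational structures}

Let $V$ be an algebraic representation, not necessarily semisimple, of the parabolic subgroup with Lie algebra $\q$. Let $H^i(G,V)$ be the coherent cohomology of the canonical extension of the associated automorphic vector bundle to a toroidal compactification, in the limit over all levels. Let $H^i_c(G,V)$ be its analogue for the subcanonical extension, and let $\mathcal A(G)$ be the space of automorphic forms. We use the same notation for $H$. We need four results.
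\begin{itemize}
\item[(C1)] The natural map $H^i(\q,K;\mathcal A(G)\otimes V)\to H^i(G,V)$ is a Hecke-equivariant isomorphism, and likewise for $H$ \cite{Su}.
\item[(C2)] The $(\q_H,K_H)$-cohomology of cusp forms with coefficients in $V_b'$ maps to $H_c^r(H,V_b')$ and injects into $H^r(H,V_b')$. Every class in the image of $H^r_c(H,V_b')\to H^r(H,V_b')$ is represented by square-integrable automorphic forms. At each level, Serre duality pairs $H^r(H,V_b)$ and $H^r_c(H,V_b')$ perfectly \cite[\S\S\,2, 3, 5]{H90}.
\item[(C3)] A $\q_H$-map $\phi:V\to V_b$ gives a restriction map $H^r(G,V)\to H^r(H,V_b)$ \cite{H89}, and hence a pairing $\<\cdot,\cdot\>$ of $H^r(G,V)$ with $H^r_c(H,V_b')$. On an automorphic cocycle $\alpha$ and a cuspidal cocycle $\beta$, the pairing is a fixed non-zero multiple of $\int_{H(F)\backslash H(\A_F)}\phi(\alpha|_H)\wedge\beta$ \cite[\S\,3]{H90}.
\item[(C4)] Each $\sigma\in{\rm Aut}(\C)$ induces $\sigma$-linear Hecke-equivariant isomorphisms from these cohomology groups for $(\Phi,V,b)$ to those for $(\sigma\Phi,\s V,\s b)$, where $(\s b)_{\sigma\iota}=b_\iota$. They satisfy $\sigma\<\alpha,\beta\>=\<\sigma\alpha,\sigma\beta\>$.
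\end{itemize}

Statement (C4) is the theorem on conjugation of Shimura varieties, automorphic vector bundles and their extensions (\cite[Chapters II, III, V]{Mi}, \cite[\S\,1]{BHR}). In general that theorem replaces the group by an inner twist, so we check that the twist is trivial here. The point $h_\Phi$ factors through the diagonal torus $T={\rm U}(1)^{2N-1}$ of $H$. Both $G$ and $H$ are twisted by a single $T$-torsor. This torsor is trivial at the finite places, and its class at infinity is $(\sigma\mu)(-1)/\mu(-1)$, where $\mu$ is the cocharacter of $h_\Phi$. The element $\mu(-1)={\rm diag}(-1,1,\dots,-1)$ is rational, so this class is trivial. By the Hasse norm theorem the torsor is trivial. A rational point of it identifies the conjugate pair of data with the pair defined by $h_{\sigma\Phi}$. The finite adelic actions then agree up to conjugation by an element of $T(\A_{F,f})$, and a Hecke translation removes this discrepancy.

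\subsection{Cuspidal classes}

We recall what we need from \cite[\S\S\,2.4--2.5]{Mok}. A discrete automorphic representation of a quasi-split unitary group has a parameter $\boxplus_j\,\tau_j\boxtimes S_{d_j}$, and its local components lie in the corresponding local packets. The pairs $(\tau_j,d_j)$ are distinct, and each $\tau_j$ is cuspidal and conjugate self-dual. If the number of variables is odd and all $d_j=1$, then the $\tau_j$ are conjugate-orthogonal. At a split place, the local component is the representation of the general linear group attached to the parameter. It is non-generic if some $d_j>1$.

We say that a representation $\Pi$ of $\GL_{2N-1}(\A_E)$ has \emph{type $b$} if it is an isobaric sum of distinct algebraic conjugate-orthogonal representations and has weights $b$. Such a $\Pi$ is the base change of a globally generic cuspidal representation $\pi$ of $H(\A_F)$ \cite[Theorem 3.1]{GRS}, and necessarily $\pi_\infty=\pi_b$. A subscript $\Pi$ denotes the generalized eigenspace, for the eigenvalues of $\pi$, of the spherical Hecke algebra outside $S$.

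\begin{lemma}\label{L:cusp}
Let $\Pi$ have type $b$. Then $\mathcal A(H)_\Pi$ consists of cusp forms, each of its generic constituents has archimedean component $\pi_b$, and
\[
H_c^r(H,V_b')_\Pi=H^r(\q_H,K_H;\mathcal A(H)_\Pi\otimes V_b').
\]
\end{lemma}

\begin{proof}
The base change of an eigensystem induced from a proper Levi subgroup contains $\tau\boxplus\tau^{c\vee}$ for some cuspidal $\tau$. This is impossible for $\Pi$, whose summands are distinct and conjugate self-dual. This proves the first assertion, and the second follows from Mok's theorem.

By (C1) and the first assertion for $\Pi^\vee$, the space $H^r(H,V_b)_{\Pi^\vee}$ is the cohomology of a space of cusp forms. Integration pairs it perfectly with the right-hand side of the displayed formula. By (C2) it is also dual to the left-hand side.
\end{proof}

The next proposition follows the method of \cite{BHR}.

\begin{prop}\label{P:conj}
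Let $\Pi$ be an isobaric sum of distinct algebraic conjugate-orthogonal representations, and assume that no weight occurs three times at any $\iota$. Then $\s\Pi$ exists and has the same properties. Its weights at $\sigma\iota$ are those of $\Pi$ at $\iota$.
\end{prop}

\begin{proof}
We first construct a representation $\Pi^\sigma$ with the required components at almost all places and at all places split over $F$.

Suppose that the rank is odd, so that $\Pi$ has some type $b$ and descends to $\pi$. By (C2) and (C4), $\s\pi_f$ is the finite part of a discrete automorphic representation with non-zero cohomology with coefficients in $V'_{\s b}$. By the Casselman--Osborne lemma, its infinitesimal character is that of $\pi_{\s b}$. It is generic at split places, so its parameter is a sum $\Pi^\sigma$ of distinct conjugate-orthogonal representations. This sum has the required weights and local components.

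If the rank is even, choose distinct algebraic conjugate-orthogonal characters $\chi,\chi'$ whose weights differ from those of $\Pi$. Then $(\Pi\boxplus\chi)^\sigma\boxplus\s\chi'=(\Pi\boxplus\chi')^\sigma\boxplus\s\chi$. Hence $\s\chi$ is a summand of $(\Pi\boxplus\chi)^\sigma$, and we let $\Pi^\sigma$ be its complement.

Now let $u$ be a finite place of $E$ above a non-split place $v$ of $F$. Choose a totally real quadratic extension $F'/F$ with $F'_v\cong E_u$, such that the summands of $\Pi$ remain cuspidal and distinct over $E'=EF'$. They remain conjugate-orthogonal, because
\[
L(s,\tau_{E'},\As)=L(s,\tau,\As)\,L(s,\tau,\As\otimes\,\omega_{F'/F})
\]
and the last factor does not vanish at $s=1$ \cite{Sha}. By strong multiplicity one, $(\Pi_{E'})^\sigma$ is the base change of $\Pi^\sigma$. A place of $E'$ above $u$ is split over $F'$ and has completion $E_u$. So $\Pi^\sigma$ has the required component at $u$ as well.
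\end{proof}

\section{Eisenstein cohomology classes}\label{S:Eis}

\subsection{Eisenstein series}

Let $\Sigma=\Sigma_1\boxplus\dots\boxplus\Sigma_k$ be an algebraic representation of $\GL_N(\A_E)$ with cuspidal summands satisfying $\w(\Sigma_1)\geq\dots\geq\w(\Sigma_k)\geq2$. To a character $z^p\bar z^{\,q}$ in its parameter at $\iota$ we attach the closed interval
\[
[y,x],\qquad x=p-\tfrac12,\quad y=\tfrac12-q,
\]
which has length $p+q-1\geq1$. We call such a $\Sigma$ \emph{separated} if at each $\iota$ its $N$ intervals are disjoint, and we assume this throughout the section. We call $\Sigma$ \emph{exceptional} if some $\Sigma_i\otimes\ab^{-1}$ is conjugate self-dual. Both properties are preserved by ${\rm Aut}(\C)$.

Let $P\subset G$ be the Siegel parabolic subgroup stabilizing the span of $v_1+v_2,\dots,v_{2N-1}+v_{2N}$. Let $Q\subset P$ be the standard parabolic subgroup whose Levi factor $M_Q$ carries $\tau=\bigotimes_i(\Sigma_i\otimes\ab^{-1/2})$. With normalized induction, put
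\[
I(\Sigma)=\Ind_Q^G\tau=I_\infty\otimes\bigotimes_{v<\infty}I_v .
\]
A subscript $\Sigma$ denotes the generalized eigenspace for the Hecke eigenvalues of $I(\Sigma)$ outside $S$.

In the exceptional case the Eisenstein series can have a pole, which we remove by a local condition. In that case we fix a split finite place $v_0\in S$ above which $\Sigma$ is unramified. We let $\e$ be the idempotent attached to the Steinberg representation of $\GL_{2N}$ of the residue field, inflated to $G(\mathcal O_{v_0})$. It is defined over $\Q$. It is non-zero on an irreducible representation of $G(F_{v_0})$ exactly when that representation is generic and has an Iwahori-fixed vector. Moreover, $\e I_{v_0}$ is irreducible under $G(\mathcal O_{v_0})$; see \cite{BM}. In the non-exceptional case we put $\e=1$.

Let $I_S=\e\bigotimes_vI_v$, the product being over the finite places in $S$. Let $G_S$ be the product of the corresponding groups $G(F_v)$, with $G(\mathcal O_{v_0})$ in place of $G(F_{v_0})$.

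\begin{lemma}\label{L:End}
We have ${\rm End}_{G_S}(I_S)=\C$. For finite $v$, the $\sigma$-conjugate of $I_v$ is the component at $v$ of $I(\s\Sigma)$.
\end{lemma}

\begin{proof}
The exponents of the local components of $\Sigma_i\otimes\ab^{-1/2}$ differ from $(\w(\Sigma_i)-1)/2$ by less than $\frac12$. They are therefore positive, and any two that are out of decreasing order differ by less than $1$. The corresponding segments are not linked and may be interchanged. Thus $I_v$ is a standard module. Its unique irreducible quotient occurs in it once, so its endomorphisms are scalars.

If $\Sigma_i$ has rank $n_i$, then $I_v$ is the unnormalized induction of $\bigotimes_i(\Sigma_{i,v}\otimes\ab^{a_i})$ with $a_i\in\frac{n_i-1}2+\Z$. This gives the second assertion.
\end{proof}

For $f\in I(\Sigma)$, let $f_s$ be the flat section obtained by twisting by $|\det|^s$ on the Levi factor of $P$, and let $\Eis(f_s)$ be its Eisenstein series. The intertwining operators inside $\GL_N$ are holomorphic at $\tau$, by \cite[Proposition I.10]{MW} and the argument of \cite[Lemma 3.1]{Chen}. So $\Eis(f_s)$, and each term of its constant term, is a well-defined meromorphic function of $s$.

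Let $\mathcal P$ be the space of polynomials in the logarithms of the absolute values of the $k$ determinants on $M_Q(\A_F)$. Let $\mathcal I$ be the space of vectors in $\e\Ind_Q^G(\tau\otimes\mathcal P)$ that are unramified outside $S$. It contains $I_\infty\otimes I_S$. Taking the constant term along $Q$ and projecting to the generalized Hecke eigenspace of $\tau$ on $M_Q$ gives an equivariant map
\[
{\rm ct}:\e\mathcal A(G)_\Sigma\longrightarrow\mathcal I .
\]

\begin{lemma}\label{L:ct}
The map ${\rm ct}$ is bijective. For $f\in I_\infty\otimes I_S$, the series $\Eis(f_s)$ is holomorphic at $s=0$, and its value $\Eis(f)$ satisfies ${\rm ct}(\Eis(f))=f$.
\end{lemma}

\begin{proof}
We use Franke's theorem \cite[Theorem 14]{Fr}. It gives a finite filtration of the automorphic forms with a given generalized infinitesimal character. The graded pieces are sums of images of modules $\Ind_R^G(\tau'\otimes\mathcal P_R)$, under maps defined by main values of derivatives of Eisenstein series. Here $\tau'$ is a discrete automorphic representation of $M_R$ twisted by a point of the closed positive chamber, and $\mathcal P_R$ is the analogue of $\mathcal P$. Conjugate data $(R,\tau')$ have the same image.

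Suppose that $(R,\tau')$ contributes to $\mathcal A(G)_\Sigma$, and put $t_i=\w(\Sigma_i)-1$. The cuspidal constituents of its base change must be
\[
\Sigma_i^u\otimes\ab^{t_i/2},\qquad(\Sigma_i^u)^{c\vee}\otimes\ab^{-t_i/2},\qquad1\leq i\leq k,
\]
where $\Sigma_i^u$ is unitary. None of these is unitary. Since $\Sigma$ is separated, constituents with different indices $i$ are not twists of one another by a power of $\ab$. By the description of the discrete spectrum in \cite{MW}, each general linear block of $\tau'$ is therefore cuspidal. By positivity it is one of the $\Sigma_i\otimes\ab^{-1/2}$.

If $M_R$ has a unitary factor, then the parameter of $\tau'$ on it is a sum of terms $\Sigma_i^u\boxtimes S_2$ with $t_i=1$. In that case $\Sigma$ is exceptional and $\tau'$ is non-generic at $v_0$, so $\e$ annihilates the induced module. If $M_R$ has no unitary factor, then $(R,\tau')$ is conjugate to $(Q,\tau)$. Hence the main value map $\mathcal I\to\e\mathcal A(G)_\Sigma$ is surjective.

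The constant term along $Q$ of an Eisenstein series attached to $\tau$ is a sum over the relative Weyl group, and no non-trivial element of that group fixes $\tau$. So ${\rm ct}$ sends each Laurent coefficient of the series to the corresponding coefficient of the section. In particular ${\rm ct}$ is a left inverse of the main value map, and so it is bijective. The polar coefficients of $\Eis(f_s)$ lie in its kernel, hence vanish.
\end{proof}

\subsection{Eisenstein classes}

For $\omega\in H^r(\q,K;I_\infty\otimes V)$ and $f\in I_S$, we obtain a class $\Eis(\omega\otimes f)\in H^r(G,V)_\Sigma$.

\begin{thm}\label{T:Eis}
Every $G_S$-homomorphism $I_S\to H^r(G,V)_\Sigma$ has the form $f\mapsto\Eis(\omega\otimes f)$ for some $\omega\in H^r(\q,K;I_\infty\otimes V)$.
\end{thm}

\begin{proof}
Write $I_\infty=\Ind_B^{G(F_\infty)}\chi$, where $B\subset Q(F_\infty)$ is a Borel subgroup. As a $(\mathfrak g,K)$-module, $\mathcal I$ is the tensor product of $\Ind_B^{G(F_\infty)}(\chi\otimes\mathcal P)$ with the vector space $I_S$. We claim that the map
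\[
j:H^r(\q,K;I_\infty\otimes V)\longrightarrow H^r\big(\q,K;\Ind_B^{G(F_\infty)}(\chi\otimes\mathcal P)\otimes V\big)
\]
is surjective. Granting this, (C1) and Lemma \ref{L:ct} show that $\Eis$ induces a $G_S$-isomorphism
\[
\big(H^r(\q,K;I_\infty\otimes V)/\ker j\big)\otimes I_S\;\cong\;\e H^r(G,V)_\Sigma ,
\]
and the theorem follows from Lemma \ref{L:End}.

We prove the claim. Since $G(F_\infty)=BK$, evaluation at the identity identifies the complex computing the target of $j$ with the complex of $(\q\cap\mathfrak b,K\cap B)$ with coefficients in $\chi\delta_B^{1/2}\otimes\mathcal P\otimes V$. Two parabolic subgroups always share a maximal torus. So $\q\cap\mathfrak b=\mathfrak t\ltimes\mathfrak n$, where $\mathfrak t$ is the Lie algebra of a complex maximal torus containing $K\cap B$, and $\mathfrak n$ lies in the nilradical of $\mathfrak b$.

The algebra $\mathfrak n$ acts trivially on $\chi\otimes\mathcal P$, and $\mathfrak t$ acts semisimply on $\bigwedge^\bullet\mathfrak n^\vee\otimes V$. The cohomology is therefore $C^\bullet\otimes H^\bullet(\mathfrak a,\mathcal P)$. Here $C^\bullet$ is the weight space of $(\chi\delta_B^{1/2})^{-1}$ in $H^\bullet(\mathfrak n,V)$, and $\mathfrak a=\mathfrak t/{\rm Lie}(K\cap B)_\C$. The same holds with $\C$ in place of $\mathcal P$. The algebra $\mathfrak a$ acts on $\mathcal P$ through a surjection onto the space of constant vector fields, with kernel $\mathfrak a_0$, say. By the Poincar\'e lemma, $H^\bullet(\mathfrak a,\C)\to H^\bullet(\mathfrak a,\mathcal P)$ is the restriction map $\bigwedge^\bullet\mathfrak a^\vee\to\bigwedge^\bullet\mathfrak a_0^\vee$. This is surjective.
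\end{proof}

\section{Proof of main result}\label{S:proof}

\subsection{Rankin--Selberg integrals}

Let $\Sigma$ be separated of rank $N$, and let $\Pi$ have rank $2N-1$ and type $b$. We say that $(\Sigma,\Pi)$ is \emph{balanced} for $\Phi$ if at each $\iota\in\Phi$ the intervals $[y_i,x_i]$ of $\Sigma$ can be numbered so that
\begin{equation}\label{E:balanced}
b_1>x_1>y_1>b_2\geq b_3>x_2>y_2>\dots>b_{2N-2}\geq b_{2N-1}>x_N>y_N .
\end{equation}
Then $(\s\Sigma,\s\Pi)$ is balanced for $\sigma\Phi$. For separated $\Sigma$, the point $0$ is critical for $L(s,\Sigma\times\Pi)$ exactly when no interval contains a weight. So $0$ is critical for a balanced pair, and $L^S(0,\Sigma\times\Pi)$ is finite and non-zero.

Regard $I_v$ as induced from $P$, and let $\ell_v$ be the Jacquet functional on the inducing representation of $\GL_N(E_v)$. Let $U_H$ be the maximal unipotent subgroup of $H$ attached to the isotropic vectors $v_1+v_2,\dots,v_{2N-3}+v_{2N-2}$. For a Whittaker function $W$ of $\pi_v$, put
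\[
Z_v(s,f,W)=\int_{U_H(F_v)\backslash H(F_v)}\ell_v(f_s(h))\,W(h)\,dh .
\]
Let $\varphi$ belong to an irreducible constituent of $\mathcal A(H)_\Pi$. The group $H(F)$ is transitive on $P(F)\backslash G(F)$, and the integral below unfolds to the Whittaker coefficient of $\varphi$. It vanishes if the constituent is not globally generic. For factorizable data it is given by
\begin{equation}\label{E:RS}
\begin{gathered}
\int_{H(F)\backslash H(\A_F)}\Eis(f_s)(h)\,\varphi(h)\,dh=\frac{L^S(s,\Sigma\times\Pi)}{D^S(s,\Sigma)}\prod_{v\in S}Z_v(s,f_v,W_v),\\
D^S(s,\Sigma)=L^S(2s,\Sigma,\As)\prod_{i<j}L^S(1,\Sigma_i\times\Sigma_j^\vee).
\end{gathered}
\end{equation}
See \cite{BS}, and also \cite{GRS}, \cite{JZ}. The product over $i<j$ comes from the Whittaker coefficient of the Eisenstein series on $\GL_N$. The number $D^S(0,\Sigma)$ is finite and non-zero, since the Asai Euler product converges absolutely at $s=0$.

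We use the following standard local properties. For finite $v$, the integral $Z_v$ is a Laurent series in $({\rm N}v)^{-s}$ whose coefficients are finite sums. These series are rational functions with a common denominator, and the constant $1$ is among them.

At an archimedean place, $\pi_b$ is tempered and the exponents of $\tau$ are positive. In Iwasawa coordinates $a={\rm diag}(a_1,\dots,a_{N-1})$, the usual estimates for Whittaker functions bound the integrand by $|\det a|_\C^{1/2+{\rm Re}(s)-\epsilon}$ times a rapidly decreasing function of $(a_1/a_2,\dots,a_{N-2}/a_{N-1},a_{N-1})$. So the integral converges near $s=0$. Its value there is a continuous $H(F_\infty)$-invariant form on $I_\infty\times\pi_b$. This form is non-zero, because $H(F_\infty)$ is transitive on $P(F_\infty)\backslash G(F_\infty)$ and the Kirillov model of $\GL_N(\C)$ contains all smooth compactly supported functions \cite{Ja}.

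Given $\phi:V\to V_b$, this form maps $H^r(\q,K;I_\infty\otimes V)$ to the first line in \eqref{E:lines}. Pairing with $[\pi_b]$ gives a linear form $Z_\infty$ on $H^r(\q,K;I_\infty\otimes V)$. The following theorem is proved in Appendix \ref{S:appendix}.

\begin{thm}\label{T:nonvanishing}
If \eqref{E:balanced} holds, then $Z_\infty\neq0$ for some $V$ and $\phi$.
\end{thm}

\subsection{Cross ratios for $\GL_N\times\GL_{2N-1}$}

\begin{thm}\label{T:balanced}
Let $\Pi,\Pi'$ have the same type $b$, and let $(\Sigma,\Pi)$ and $(\Sigma',\Pi)$ be balanced for $\Phi$. If $\Sigma$ is exceptional, assume that there is a split place $v_0=u\bar u$, above which $\Sigma,\Pi,\Pi'$ are unramified, such that
\begin{equation}\label{E:star}
L(s,\Sigma_u^\vee\times\Pi_u^\vee)\,L(s,\Sigma_u^\vee\times\Pi_u'^{\,\vee})\quad\text{is holomorphic at }s=1.
\end{equation}
Make the same assumption on $\Sigma'$. Then \eqref{E:cross} holds for $m=0$.
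\end{thm}

\begin{proof}
Choose one set $S$ for all the data. We work with the pair $(\Sigma,\Pi)$. The letter $g$ denotes an element of $G(F_{v_0})$ in the exceptional case, and $g=1$ otherwise.

\emph{The finite places.} For finite $v\in S$, let $k_v\geq0$ be the largest order of a pole of $Z_v$ at $s=0$. The coefficient $Z_v^*$ of $s^{-k_v}$ is a non-zero $H(F_v)$-invariant form on $I_v\times\pi_v$.

We claim that $Z_{v_0}^*$ is non-zero on $g\e I_{v_0}\times\pi_{v_0}$ for some $g$. Otherwise it factors through a quotient of $I_{v_0}$ annihilated by $\e$. Then $\Hom_{\GL_{2N-1}}(J,\pi_{v_0}^\vee)\neq0$ for some non-generic irreducible subquotient $J$ of $I_{v_0}$. Consider the Bernstein--Zelevinsky filtration of $J$ \cite{BZ}, in which the derivative $J^{(2N)}$ is zero. It shows that, for some $i<2N$, the representations $J^{(i)}\otimes\ab^{1/2}$ and $\pi_{v_0}^\vee$ have a common character in their cuspidal supports. This makes
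\[
L(\tfrac12,I_{v_0}\times\pi_{v_0})=L(0,\Sigma_{\bar u}\times\Pi_{\bar u})\,L(1,\Sigma_u^\vee\times\Pi_u^\vee)
\]
infinite, where the left-hand side is the factor for $\GL_{2N}\times\GL_{2N-1}$ over $E_{\bar u}$. But the first factor on the right is finite since $\w(\Sigma_i)\geq2$, and the second is finite by \eqref{E:star}. This proves the claim.

So there are $g$, $f\in I_S$ and $W\in\pi_S$ for which all the leading coefficients are non-zero at $(gf,W)$. Here $\pi_S$ is the product of the Whittaker models at the finite places of $S$. By Lemma \ref{L:ct}, the left-hand side of \eqref{E:RS} is holomorphic at $s=0$ for the section $gf_s$. Choosing archimedean data with non-zero integral, we find that every $k_v$ is $0$. We write $Z_S(gf,W)$ for the product of the finite local integrals at $s=0$. It is not identically zero.

\emph{The cup product.} Let $\Psi:\pi_S\to H_c^r(H,V_b')_\Pi$ be any equivariant map. By Lemma \ref{L:cusp}, we may take the Whittaker coefficient of the cuspidal cocycle $\Psi(W)$. By \eqref{E:lines} and uniqueness of Whittaker models, this coefficient equals $a(\Psi)\cdot[\pi_b]\otimes W$ for a scalar $a(\Psi)$. By (C3) and \eqref{E:RS}, there is a constant $C\neq0$ such that
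\begin{equation}\label{E:cup}
\<g\Eis(\omega\otimes f),\Psi(W)\>=C\cdot\frac{L^S(0,\Sigma\times\Pi)}{D^S(0,\Sigma)}\cdot Z_\infty(\omega)\cdot a(\Psi)\cdot Z_S(gf,W).
\end{equation}
Using $\pi$, fix $\Psi$ with $a(\Psi)=1$. This choice depends only on $\Pi$. Using Theorem \ref{T:nonvanishing}, fix $V,\phi,\omega$ with $Z_\infty(\omega)\neq0$. This choice depends only on $\Sigma$ and $b$.

\emph{Conjugation.} Fix $\sigma$. For finite $v\in S$, let $t_\sigma$ be the $\sigma$-linear isomorphism from $I_v$ to $I(\s\Sigma)_v$ given by Lemma \ref{L:End}. Let $d_v$ be an element of the maximal compact subgroup of the split torus of $H$ at $v$ that carries the $\sigma$-conjugate of the Whittaker character back to that character. Put $(t_\sigma W)(h)=\sigma(W(d_vh))$.

By uniqueness of Whittaker functionals, $\sigma(\ell_v(f(d_vh)))$ is a constant multiple of $\ell_v((t_\sigma f)(h))$, and the constant depends only on $\Sigma$ and $\sigma$. Take Haar measures with rational volumes, and apply $\sigma$ to the coefficients of the series $Z_v$. We obtain
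\begin{equation}\label{E:local}
\sigma(Z_S(gf,W))=c_\sigma(\Sigma)\cdot Z_S(g\,t_\sigma f,t_\sigma W),\qquad c_\sigma(\Sigma)\neq0 .
\end{equation}

By (C4) and Theorem \ref{T:Eis} for $\s\Sigma$, there is a class $\omega_\sigma$ such that
\[
\sigma\Eis(\omega\otimes f)=\Eis(\omega_\sigma\otimes t_\sigma f),\qquad f\in I_S .
\]
It depends only on $\Sigma$, $b$ and $\sigma$. The map $\Psi_\sigma=\sigma\circ\Psi\circ t_\sigma^{-1}$ depends only on $\Pi$ and $\sigma$. By Proposition \ref{P:conj}, $\s\Pi$ has type $\s b$. So \eqref{E:cup} also holds for the conjugate data, with $\omega_\sigma$ and $\Psi_\sigma$.

Apply $\sigma$ to \eqref{E:cup} for some $g,f,W$ with $Z_S(gf,W)\neq0$, and cancel the local integrals by \eqref{E:local}. This gives
\[
\sigma\big(L^S(0,\Sigma\times\Pi)\big)=A_\sigma(\Sigma,b)\cdot a(\Psi_\sigma)\cdot L^S(0,\s\Sigma\times\s\Pi),
\]
where $A_\sigma(\Sigma,b)$ depends on $\Pi$ only through $b$, and $a(\Psi_\sigma)$ does not depend on $\Sigma$. Both factors are non-zero, since the left-hand side is. They cancel in the cross ratio.

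It remains to restore the places in $S$. The archimedean $L$-factors cancel because $\Pi_\infty=\Pi'_\infty$. The other local factors are finite, non-zero and ${\rm Aut}(\C)$-equivariant at $s=0$.
\end{proof}

\subsection{Main Theorem}

Two lemmas bring the general case into the form of Theorem \ref{T:balanced}.

\begin{lemma}\label{L:complete}
Suppose we are given finitely many disjoint closed intervals of positive length with endpoints in $\Z+\frac12$. Suppose we are also given a finite multiset of integers outside them which satisfies \eqref{E:sparse}. For every sufficiently large $N$, one can add intervals of length one, and integers, so as to obtain the pattern \eqref{E:balanced}.
\end{lemma}

\begin{proof}
Call a maximal set of consecutive integers in the multiset a run. By \eqref{E:sparse}, a run has at most two members, counted with multiplicity. For each run with least member $b$, add the interval $[b-\frac32,b-\frac12]$, unless it meets one of the given intervals. In either case there is now an interval below this run and above the next one. The intervals are still disjoint and contain no member of the multiset. Add one more interval far above everything.

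Each bounded component of the complement of the intervals contains an integer and at most one run. Add integers, with repetition if necessary, until it contains exactly two members. The two unbounded components contain no members, and we put one integer in the upper one. This gives \eqref{E:balanced}. To increase $N$ by one, add two integers and then an interval below everything.
\end{proof}

\begin{lemma}\label{L:star}
In the situation of Theorem \ref{T:balanced}, suppose that every summand $\Sigma_i$ has $\w(\Sigma_i)=2$. Suppose also that each $\Sigma_i\otimes\ab^{-1}$ is a character or is conjugate self-dual. Then \eqref{E:star} holds for infinitely many split places.
\end{lemma}

\begin{proof}
The summands of $\Sigma\otimes\ab^{-1}$, $\Pi$ and $\Pi'$ have $l$-adic Galois representations. At almost all places the Frobenius eigenvalues are the Satake parameters, and the Hodge--Tate--Sen weights are the exponents, up to a common sign. This is class field theory for characters, \cite{CH} in the regular case, and \cite[\S\,6.11]{BoP} for the summands of $\Pi$ and $\Pi'$, which are weakly regular and odd in the terminology used there.

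Let $\varrho$ be the resulting representation for $(\Sigma\otimes\ab^{-1})\times(\Pi\boxplus\Pi')$. Condition \eqref{E:star} says that $\varrho({\rm Frob}_u)$ does not have the eigenvalue $1$. Up to sign, the Sen weights of $\varrho$ are the numbers $p_{\iota,i}-1-b_{\iota,j}$. They are non-zero, because $p_{\iota,i}-1$ is the midpoint of an interval of $\Sigma$.

By \cite{Sen}, the Sen operator lies in the Lie algebra of the Zariski closure of the image of $\varrho$, after extension of scalars. It is invertible, so $\det(\varrho(\cdot)-1)$ is not identically zero. By the Chebotarev density theorem, this function is non-zero at the Frobenius elements of a set of places of $E$ of positive density. The places split over $F$ have density one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
After twisting $\Sigma$ and $\Sigma'$ by $\ab^m$, we may assume $m=0$. The conjugates exist by \cite{Cl} and Proposition \ref{P:conj}. The $L$-values are finite and non-zero because $0$ is critical and non-central for each pair of cuspidal summands.

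Fix a CM-type $\Phi$. Since $E$ is a CM-field, every infinity type $(z^{p_\iota}\bar z^{\,q_\iota})_{\iota\in\Phi}$ with $p_\iota+q_\iota$ constant belongs to infinitely many algebraic Hecke characters. When the constant is $0$, infinitely many of these are conjugate-orthogonal.

The cross ratio is multiplicative in the formal difference $\Pi-\Pi'$. We may replace each cuspidal summand by a sum of distinct conjugate-orthogonal characters with the same archimedean component. We may then exchange the weights of two characters at one place at a time. So $\Pi-\Pi'$ is an integral combination of differences of a special kind: the two terms are sparse, have the same archimedean component, and are each cuspidal or a sum of distinct characters. Their weights occur among those of $\Pi$, so the hypotheses persist. We may therefore assume that $\Pi-\Pi'$ is itself of this kind. Put
\[
R(\Sigma)=L(0,\Sigma\times\Pi)/L(0,\Sigma\times\Pi').
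\]
This is multiplicative in $\Sigma$, and we must show that $R(\Sigma)\sim R(\Sigma')$.

\emph{Step 1.} Put $\Sigma^*=\Sigma^{c\vee}\otimes\ab$. The functional equation gives $R(\Sigma)=\varepsilon\cdot R(\Sigma^*)$. Here $\varepsilon$ is the product of the local constants of the virtual Weil--Deligne representations $\Sigma_u\otimes(\Pi_u-\Pi'_u)$ at the finite places. These have dimension $0$, and their determinants form a Hecke character that is trivial on $\A_F^\times$. So $\varepsilon$ does not depend on the Haar measures, and it is unchanged when the additive character is scaled by an element of $\widehat\Z^\times$. The Galois equivariance of local constants \cite{De73} then gives $\varepsilon\sim1$.

Passing to $\Sigma^*$ replaces $(p,q)$ by $(1-q,1-p)$ and $\w$ by $2-\w$. By criticality, $p>b$ if and only if $1-q>b$, for each weight $b$. So this operation preserves (2) and (3). Applying it to individual summands, we may assume that all summands of $\Sigma$ and $\Sigma'$ have $\w\geq2$. By (2), each summand is then separated.

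\emph{Step 2.} We prove that $R(\Sigma)\sim R(\Sigma')$ under two further assumptions:
\begin{itemize}
\item Each of $\Sigma$ and $\Sigma'$ is cuspidal, or is a sum of characters with a common value of $\w$.
\item At each $\iota\in\Phi$ there are $n$ disjoint intervals, free of weights of $\Pi$, each of which contains one interval of $\Sigma$ and one of $\Sigma'$.
\end{itemize}
Apply Lemma \ref{L:complete} to these intervals and the weights of $\Pi$, with the same $N$ for all $\iota$. Realize the added intervals by a sum $\Xi$ of $N-n$ non-exceptional characters with $\w=2$. Realize the added integers by a sum $\Theta$ of $2N-1-n'$ conjugate-orthogonal characters, distinct from each other and from the summands of $\Pi$ and $\Pi'$.

Shrinking an interval preserves \eqref{E:balanced}. So $\Sigma\boxplus\Xi$ and $\Sigma'\boxplus\Xi$ are both balanced with $\Pi\boxplus\Theta$ and $\Pi'\boxplus\Theta$. If either of them is exceptional, then Lemma \ref{L:star} applies to it. Hence Theorem \ref{T:balanced} applies. The factors involving $\Xi$ or $\Theta$ are finite and non-zero, and they cancel in the cross ratio.

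\emph{Step 3.} By Step 2, we may replace each cuspidal summand of $\Sigma$ and $\Sigma'$ by a sum of characters with the same archimedean component. Define the position of a character $\eta$ at $\iota$ to be the component of $\mathbb R\smallsetminus\{b_{\iota,j}\}_j$ that contains its interval. Step 2 with $n=1$ shows that, up to $\sim$, the number $R(\eta)$ depends only on the positions of $\eta$. We may thus assume that all the characters have $\w=2$.

By (3), $\Sigma$ and $\Sigma'$ have the same multiset of positions at each $\iota$. It remains to show that the positions of two characters at one $\iota$ may be exchanged. Write $R(p,{\bf a})$ for the value of $R$ on a character with $\w=2$, exponent $p$ at $\iota$, and exponents ${\bf a}$ at the other elements of $\Phi$. If $p_0$ and all entries of ${\bf a}_0$ are large enough, then Step 2 with $n=2$ gives
\[
R(p,{\bf a})\sim R(p,{\bf a}_0)\,R(p_0,{\bf a})/R(p_0,{\bf a}_0).
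\]
Using one choice of $(p_0,{\bf a}_0)$ for all four characters, we obtain $R(p,{\bf a})R(p',{\bf a}')\sim R(p',{\bf a})R(p,{\bf a}')$, as required.
\end{proof}

\section{Applications to Deligne's conjecture}\label{S:app}

\subsection{The cross-ratio formula over $\Q$}

We have
\[
L(s,\Sigma\times\AI(\Pi_0))=L(s,\BC(\Sigma)\times\Pi_0),\qquad L(s,\AI(\Sigma_0)\times\Pi)=L(s,\Sigma_0\times\BC(\Pi)).
\]
Restriction and induction of Weil--Deligne representations commute with $\sigma$. So Corollary \ref{C:Q} follows from Theorem \ref{T:main}.

\subsection{Twists by Artin representations}

The following statement contains Theorem A.

\begin{thm}\label{T:Artin}
Let $\rho,\rho'$ be totally odd two-dimensional Artin representations over $F$ with the same determinant. Assume that each is irreducible or of the form $\chi\oplus\chi\omega_{E/F}$. Let $\Sigma$ be an algebraic automorphic representation of $\GL_n(\A_E)$, and let $m$ be an admissible critical point for $L(s,\Sigma)$. Then $L(m,\Sigma\otimes\rho|_E)\sim L(m,\Sigma\otimes\rho'|_E)$.
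\end{thm}

\begin{proof}
The representations $\rho$ and $\rho'$ correspond to Hilbert modular forms $h$ and $h'$ of parallel weight one. In the irreducible case this is proved in \cite{PS}. In the reducible case the form is an Eisenstein series.

The character $\omega_{E/F}(\det\rho)^{-1}$ is totally even, so it is the restriction of a finite order Hecke character $\xi$ of $E$. Let $\Pi$ and $\Pi'$ be the automorphic representations attached to $\rho|_E\otimes\xi$ and $\rho'|_E\otimes\xi$. All their weights are $0$. We have
\[
\As(\rho|_E\otimes\xi)=(\Sym^2\rho\oplus\omega_{E/F}\det\rho)\otimes\xi|_{\A_F^\times},
\]
and this contains the trivial character. So $\Pi$ is conjugate-orthogonal if it is cuspidal. Otherwise $\rho$ is induced from a character $\nu$ of $E$, and $\det\rho=\omega_{E/F}\cdot\nu|_{\A_F^\times}$. In that case both summands $\nu\xi$ and $\nu^c\xi$ of $\Pi$ are trivial on $\A_F^\times$. The same applies to $\Pi'$.

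Choose algebraic Hecke characters $\eta_1,\dots,\eta_n$ whose sum has archimedean component $\Sigma_\infty$. Theorem \ref{T:main} gives
\[
\frac{L(m,\Sigma\otimes\rho|_E)}{L(m,\Sigma\otimes\rho'|_E)}\sim\prod_{i=1}^n\frac{L(m,\theta_i\times h)}{L(m,\theta_i\times h')},
\]
where $\theta_i$ is the automorphic induction of $\eta_i$ to $F$. By criticality, $\theta_i$ corresponds to a Hilbert cusp form whose weights are at least $2$ and have the same parity. By Step 1 of the proof of Theorem \ref{T:main}, we may assume that $m$ is to the right of the centre, so that finitely many Euler factors may be ignored.

By \cite[Theorem 4.2]{Shi}, the value $L^{(\infty)}(m,\theta_i\times h)$ is, up to $\sim$, the product of the Gauss sum of the character of $h$ and a number depending only on $\theta_i$, $m$ and the weight of $h$. Both factors are the same for $h'$. Hence each ratio on the right is $\sim1$.
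\end{proof}

\subsection{Symmetric power $L$-functions for $\GL_2$}\label{SS:Sym}

We prove Theorem B. Let $\Sigma$ be the base change to $\K$ of the $n$-th symmetric power lift of $f$ \cite{NT}, normalized so that its $L$-function is the motivic one. Its summands have $\w=-n(\kappa-1)$ and $g\geq\kappa-1$. The critical points are the integers $m$ with
\[
\tfrac{n-1}2(\kappa-1)<m\leq\tfrac{n+1}2(\kappa-1).
\]
They satisfy $|2m-1-n(\kappa-1)|\leq\kappa-2$, so every non-central one is admissible.

Write $\det\rho=\chi^2\omega_{\K/\Q}$, and apply Theorem \ref{T:Artin} with $\rho'=\chi\oplus\chi\omega_{\K/\Q}$. Up to $\sim$, the numerator in Theorem B is then
\[
L^{(\infty)}(m,\Sym^nf\otimes\chi)^2\cdot L^{(\infty)}(m,\Sym^nf\otimes\chi\omega_{\K/\Q})^2 .
\]
For $\kappa\geq5$, odd $n$ and any finite order character $\psi$, Chen \cite[\S\,5.4]{Chen} proves that
\[
L^{(\infty)}(m,\Sym^nf\otimes\psi)\sim\big((2\pi\sqrt{-1})^mG(\psi)\big)^{(n+1)/2}\,c^{\pm}(\Sym^nf),\qquad\pm=(-1)^m\psi_\infty(-1).
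\]
The characters $\chi$ and $\chi\omega_{\K/\Q}$ have opposite signs, and $G(\chi)G(\chi\omega_{\K/\Q})\sim G(\det\rho)$. Theorem B follows. \qed

\appendix
\section{Non-vanishing of the archimedean pairing}\label{S:appendix}

We prove Theorem \ref{T:nonvanishing}. By the K\"unneth formula we may work at one place. So let $G={\rm U}(N,N)$, $H={\rm U}(N,N-1)$ and $r=N(N-1)/2$. Put $\lambda=(x_1,y_1,\dots,x_N,y_N)$, with \eqref{E:balanced} in force. For a dominant parameter $\mu$, let $A(\mu)$ be the discrete series or limit of discrete series of $G$ for the positive system of \S\,\ref{SS:lds}.

For a Casselman--Wallach representation $X$ of $G$, let $\mathcal H(X)$ be the space of continuous $H$-invariant forms on $X\times\pi_b$. We view such a form as a map $T$ from the $K$-finite vectors of $X$ to $A_H(b)$. We use the following results.
\begin{itemize}
\item[(R1)] If $X$ is irreducible, then $\dim\mathcal H(X)\leq1$ \cite{SZ}.
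\item[(R2)] A tempered $L$-packet of $G$ has at most one member $X$ with $\mathcal H(X)\neq0$. For tempered $X$, the integral over $H$ of a matrix coefficient of $X$ times one of $\pi_b$ converges absolutely and is continuous in the vectors \cite{BP}.
\item[(R3)] Let $\xi\neq0$ lie in a minimal $K$-type of an irreducible unitary representation with real infinitesimal character. Then $\<\exp(Y)\xi,\xi\>>0$ for all $Y$ in the $(-1)$-eigenspace of the Cartan involution \cite{Sun09}.
\item[(R4)] Translation from a dominant integral parameter to one that is at least as singular takes an irreducible module to an irreducible module or to zero. Non-isomorphic irreducible modules with non-zero images have non-isomorphic images. The modules $A(\mu)$ are carried to one another \cite[Chapters 7 and 8]{Vo81}.
\end{itemize}

\subsection{Translation of invariant forms}

Let $\epsilon=\pm1$. Let $M$ be the standard representation of $G$ if $\epsilon=1$, and its dual if $\epsilon=-1$. Let $v\in M$ and $v^*\in M^\vee$ be $H$-fixed vectors with $\<v,v^*\>=1$. We write $\delta_i$ for the $i$-th coordinate vector. The next lemma is a variant of the translation of symmetry breaking operators in \cite{HKS}.

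\begin{lemma}\label{L:translate}
Let $X$ have infinitesimal character $\mu$, and let $i$ be such that $\mu_i\neq\mu_j$ for all $j\neq i$. Let ${\rm pr}:X\otimes M\to X'$ be the projection to the summand with generalized infinitesimal character $\mu+\epsilon\delta_i$. For $T\in\mathcal H(X)$, put $T'=(T\otimes v^*)|_{X'}\in\mathcal H(X')$. Then
\[
T'({\rm pr}(\xi\otimes v))=\frac{\prod_{j=1}^{2N-1}(\mu_i+\frac\epsilon2-b_j)}{\prod_{j\neq i}(\mu_i-\mu_j)}\cdot T(\xi).
\]
\end{lemma}

\begin{proof}
The automorphism $Y\mapsto-{}^tY$ of the Lie algebra exchanges the two cases, so let $\epsilon=1$. The operator $\Omega=\sum_{j,k}e_{jk}\otimes e_{kj}+\frac{2N-1}2$ on $X\otimes M$ has generalized eigenvalue $\mu_j$ on the summand for $\mu+\delta_j$. We regard $\Omega$ as a matrix with entries in $U(\mathfrak g)$.

Let $C_G(t)$ and $C_H(t)$ be the Capelli determinants, normalized to act by $\prod_j(t-\mu_j)$ and $\prod_j(t-b_j)$ at the infinitesimal characters $\mu$ and $b$. The comatrix identity \cite[\S\S\,1.9, 7.1, 7.2]{Mol} gives a polynomial matrix $\widehat\Omega(t)$ with $\widehat\Omega(t)(t-\Omega)=C_G(t)$ whose last diagonal entry is $C_H(t+\frac12)$. Since $\mu_i$ is a simple root of $C_G$ on $X$, we have
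\[
{\rm pr}={\rm Res}_{t=\mu_i}(t-\Omega)^{-1}=\widehat\Omega(\mu_i)\Big/\prod_{j\neq i}(\mu_i-\mu_j).
\]
Now take the last diagonal entry and apply $T$.
\end{proof}

In particular, $T\neq0$ implies $T'\neq0$ whenever the moving coordinate does not cross one of the $b_j$.

\subsection{The discrete series}

\begin{prop}\label{P:DS}
There are $T\in\mathcal H(A(\lambda))$, a $\q_H$-map $\phi:V\to V_b$, and $\omega\in H^r(\q,K;A(\lambda)\otimes V)$ such that $(T\otimes\phi)(\omega|_H)$ is non-zero in $H^r(\q_H,K_H;A_H(b)\otimes V_b)$.
\end{prop}

\begin{proof}
Suppose first that $x_i=b_{2i-1}-\frac12$ for all $i$, and that $y_i=b_{2i}+\frac12$ for $i<N$. The root $\delta_j-\delta_{2N}$ is non-compact for $j$ odd and compact for $j$ even. Hence the highest weight $\Lambda=\lambda+\rho_n-\rho_c$ of the minimal $K$-type of $A(\lambda)$ restricts to $b+\rho_{n,H}-\rho_{c,H}$. A highest weight vector $\xi_\Lambda$ therefore generates under $K_H$ a copy of the minimal $K_H$-type $\vartheta$ of $A_H(b)$.

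Let $F_G(h)$ and $F_H(h)$ in ${\rm End}(\vartheta)$ be the compressions to $\vartheta$ of the actions of $h\in H$ on $A(\lambda)$ and $A_H(b)$. The function ${\rm tr}(F_G(h)F_H(h)^*)$ is left $K_H$-invariant. For $h=\exp(Y)$ as in (R3), both operators are positive definite. So the function is everywhere positive, and its integral over $H$ is non-zero. By (R2), some $T\in\mathcal H(A(\lambda))$ is non-zero on $\vartheta$. Since $\vartheta$ is irreducible, $T(\xi_\Lambda)\neq0$.

Let $V^\vee$ be the $K$-type of highest weight $\Lambda-\gamma$, with highest weight vector $\zeta$ and trivial action of $\p^-$. The $K_H$-module generated by $\zeta$ is $V_b^\vee$. Let $\phi$ be dual to this inclusion. Let $\mathbf x$ be the wedge product of the $r$ positive root vectors in $\p^-$. It is a $K$-highest weight vector of weight $\gamma$, and it lies in $\bigwedge^r\p_H^-$. So there is an element
\[
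\omega\in\Hom_K\big(\textstyle\bigwedge^r\p^-\otimes V^\vee,A(\lambda)\big),\qquad\omega(\mathbf x\otimes\zeta)=\xi_\Lambda .
\]
The cochain $(T\otimes\phi)(\omega|_H)$ takes the non-zero value $T(\xi_\Lambda)$ at $\mathbf x\otimes\zeta$. As in \S\,\ref{SS:lds}, both complexes have zero differential. This proves the proposition in this case.

A general $\lambda$ is reached from this case by lowering the $x_i$ and raising the $y_i$, one unit at a time. All the intermediate parameters are regular, and no step crosses a $b_j$. Suppose that $(T,V,\phi,\omega)$ has the required property for $\mu$, and let $\mu'=\mu+\epsilon\delta_i$ be the next parameter. The map ${\rm pr}$ is adjoint to a $G$-map $A(\mu)\to A(\mu')\otimes M^\vee$. Let $\omega'$ be the image of $\omega$ under this map, and put
\[
V'=M^\vee\otimes V,\qquad\phi'=\<v,\cdot\>\otimes\phi .
\]
By Lemma \ref{L:translate}, $(T'\otimes\phi')(\omega'|_H)$ is a non-zero multiple of $(T\otimes\phi)(\omega|_H)$. The proposition follows by induction.
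\end{proof}

\subsection{The principal series}

The representation $I_\infty$ is induced from the characters $z^{x_i}\bar z^{-y_i}$, ordered so that the positive numbers $x_i-y_i$ are non-increasing. The zeta integral shows that $\mathcal H(I_\infty)\neq0$.

\begin{prop}\label{P:PS}
The representation $A(\lambda)$ is a submodule of $I_\infty$, and the restriction map $\mathcal H(I_\infty)\to\mathcal H(A(\lambda))$ is injective.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the composite of the translations that lower each $x_i$, one unit at a time, until it equals $y_i$. Before each step, the moving coordinate differs from all the others. No step crosses a $b_j$.

The tensor product of a principal series with $M$ is filtered by the principal series whose parameters are shifted by the weights of $M$. Therefore $\mathcal TI_\infty$ has the same constituents as the unitary principal series induced from the characters $(z/\bar z)^{y_i}$. These constituents lie in the tempered $L$-packet with parameter $\bigoplus_i\big((z/\bar z)^{y_i}\big)^{\oplus2}$. So does the limit of discrete series $\mathcal TA(\lambda)$.

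Let $J$ be an irreducible subquotient of $I_\infty$ with $\mathcal H(J)\neq0$. There is at least one. By Proposition \ref{P:DS}, we also have $\mathcal H(A(\lambda))\neq0$. By Lemma \ref{L:translate} and (R4), the modules $\mathcal TJ$ and $\mathcal TA(\lambda)$ are irreducible, and $\mathcal H$ is non-zero on both. They are isomorphic by (R2). Hence $J\cong A(\lambda)$ by (R4).

For each of the two classes of Whittaker data of $G$, the module $I_\infty$ has exactly one generic subquotient, and it occurs once. The two classes are exchanged by a similitude with negative multiplier, which preserves the isomorphism class of $I_\infty$. Since $I_\infty$ is induced from the closed positive chamber, it has a generic irreducible submodule (\cite[Theorem 6.2]{Vo78}; see also \cite{CS}). Hence both generic subquotients are submodules.

The representation $A(\lambda)$ is generic, because all its simple roots are non-compact. So it is a submodule of $I_\infty$ and does not occur in $I_\infty/A(\lambda)$. It follows that $\mathcal H(I_\infty/A(\lambda))=0$.
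\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonvanishing}]
By Proposition \ref{P:PS} and (R1), the zeta integral restricts on $A(\lambda)$ to a non-zero multiple of the form $T$ of Proposition \ref{P:DS}. Take $V$, $\phi$ and $\omega$ as in that proposition. The lines \eqref{E:lines} are in perfect duality, so $Z_\infty$ is non-zero on the image of $\omega$ in $H^r(\q,K;I_\infty\otimes V)$.
\end{proof}

\end{document}
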